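\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\SIP}{\mathsf{SIP}}
\newcommand{\MSIP}{\mathsf{MSIP}}
\newcommand{\MCIP}{\mathsf{MCIP}}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vc}{\mathbf c}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\eps}{\varepsilon}

\title{Affine automata and intersections in graphs of free groups\\ with cyclic edge groups}
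\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine which graphs of free groups with cyclic edge groups admit an algorithm that decides whether an intersection of finitely many finitely generated subgroups is finitely generated, and computes it when it is. They are exactly those containing no Baumslag--Solitar group $\BS(m,n)$ in which neither parameter divides the other. In particular, the problem is solvable in $\BS(2,4)$, whereas in $\BS(2,3)$ it is undecidable whether three finitely generated subgroups intersect trivially.

\medskip\noindent
Both directions rest on a description of intersections by finite automata that act on integer registers by affine maps. The same description shows that solvability of the intersection problem for two subgroups is not a quasi-isometry invariant: it fails in a CAT(0) group quasi-isometric to $F_2\times\ZZ^2$.
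\end{abstract}

\section{Introduction}

Finitely generated subgroups of a free group correspond to finite automata, and their intersections to pullbacks of automata \cite{Sta}. This proves Howson's theorem \cite{How} that such intersections are finitely generated, and it also computes them. Outside free groups pullbacks soon become infinite, and finite generation of an intersection turns into a decision problem. Delgado and Ventura solved it for free-times-abelian groups \cite{DV13}, and later explained the solution through automata with abelian labels \cite{DV22}. Their result was extended to Droms groups in \cite{DVZ}, and to intersections of any finite number of subgroups of $F_n\times\ZZ^m$ in \cite{DRV}. The latter is not a formal consequence of the case of two subgroups, because partial intersections need not be finitely generated.

A natural setting in which to continue is that of finite graphs of finitely generated free groups with cyclic edge groups. Their fundamental groups include the groups $F_n\times\ZZ$, the infinite surface groups, and the Baumslag--Solitar groups
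\[
\BS(m,n)=\langle a,t\mid t^{-1}a^mt=a^n\rangle .
\]
Much of their subgroup theory is understood. The membership problem is always solvable, by the foldings of Kapovich, Weidmann and Miasnikov \cite{KWM}. Wise determined which of these groups are subgroup separable \cite{Wise}. Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil developed pullbacks of graphs of groups \cite{Pull}, and showed that $F_2\times\ZZ$ is the only obstruction to the Howson property in this class \cite{Fgip}. For the solvable groups $\BS(1,n)$ there are also algorithms for rational subsets \cite{CCZ} and for subgroup and coset intersections \cite{Dong}. As far as we know, the intersection problem was open for every $\BS(m,n)$ that is not residually finite.

In this paper we settle the multiple subgroup intersection problem $\MSIP$, and its coset version $\MCIP$, for the whole class. Both problems are stated in Section~\ref{s:groups}.

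\begin{thm}\label{t:main}
Let $G$ be the fundamental group of a finite graph of finitely generated free groups with cyclic edge groups. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\MSIP(G)$ and $\MCIP(G)$ are solvable;
\item it is decidable whether three given finitely generated subgroups of $G$ have finitely generated intersection;
\item it is decidable whether three given finitely generated subgroups of $G$ have trivial intersection;
\item whenever $\BS(m,n)$ embeds in $G$, one of $m,n$ divides the other;
\item no block of $G$ has a mixed modulus.
\end{enumerate}
\end{thm}

The \emph{blocks} are finitely many generalized Baumslag--Solitar subgroups, read off from the graph of groups. A modulus is \emph{mixed} if neither it nor its inverse is an integer. Condition (e) can be checked by factoring the edge labels.

\begin{cor}
$\MSIP(\BS(m,n))$ is solvable if and only if $m\mid n$ or $n\mid m$.
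\end{cor}

So the dividing line is neither the Howson property nor a separability property: $\BS(2,4)$ is not Howson and not residually finite, yet it lies on the solvable side. On the other side, two subgroups are often enough for undecidability.

\begin{thm}\label{t:two}
In each of the following groups it is undecidable whether two given finitely generated subgroups have trivial intersection, and whether they have finitely generated intersection:
\begin{enumerate}[\rm(i)]
\item any group as in Theorem~\ref{t:main} having a block in which the absolute values of the moduli form a non-cyclic group, for example $\langle a,s,t\mid s^{-1}as=a^2,\ t^{-1}at=a^3\rangle$;
\item a certain CAT(0) group quasi-isometric to $F_2\times\ZZ^2$.
\end{enumerate}
\end{thm}

For exactly two subgroups one case remains open, namely when there are mixed moduli but the absolute values of the moduli of each block form a cyclic group. This is the case of $\BS(2,3)$, where a solution would have to decide a Collatz-type question that goes back to Mahler; see Section~\ref{s:examples}.

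In Section~\ref{s:groups} we describe the groups and their pullbacks. In Section~\ref{s:automata} we introduce affine automata. As in \cite{DV22}, each end of an arc carries an abelian label, and now it also carries a weight. We show that infinite pullbacks in generalized Baumslag--Solitar groups are configuration graphs of such automata. Conversely, when there is a mixed modulus, every automaton with admissible weights describes an intersection (Theorem~\ref{t:real}). Section~\ref{s:solvable} contains the algorithms and Section~\ref{s:unsolvable} the undecidability results. Section~\ref{s:examples} gives three examples, the first of which proves Theorem~\ref{t:two}(ii).

Groups act on the left, and $G_z$ denotes the stabilizer of $z$. A \emph{cell} of a graph is a vertex or an edge, and the \emph{rank} of a connected graph is that of its fundamental group. Vectors are written in boldface. Subgroups are passed to algorithms as finite generating sets. We use Bass--Serre theory \cite{Ser} freely.

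\section{Graphs of free groups with cyclic edge groups}\label{s:groups}

We consider the following problems for a finitely presented group $G$.

\medskip\noindent\textbf{Multiple subgroup intersection problem, $\MSIP(G)$.} \emph{Given $k\geq2$ and finitely generated subgroups $H_1,\dots,H_k\leqslant G$, decide whether $H_1\cap\dots\cap H_k$ is finitely generated and, if so, compute generators for it.}

\medskip\noindent\textbf{Multiple coset intersection problem, $\MCIP(G)$.} \emph{Given also $g_1,\dots,g_k\in G$, decide whether $g_1H_1\cap\dots\cap g_kH_k$ is non-empty.}

\medskip
The case $k=2$ of the first one is $\SIP(G)$. We say that $G$ has \emph{effective intersections} if both $\MSIP(G)$ and $\MCIP(G)$ are solvable. Then membership is decidable, and an element of a non-empty coset intersection can be found by enumeration. Free groups have effective intersections, by the classical pullback.

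\subsection{Generalized Baumslag--Solitar groups and blocks}

Let $\OO$ be $\ZZ$ or $\ZZ[i]$, with field of fractions $K$. The second ring is needed only for Theorem~\ref{t:two}(ii), and $\OO=\ZZ$ unless we mention $\OO$ explicitly. A \emph{GBS group over $\OO$} is the fundamental group $G$ of a finite graph of groups whose vertex and edge groups are all $(\OO,+)$, and whose edge maps are multiplications by non-zero elements, called \emph{labels}.

Fix a vertex $v$ of the Bass--Serre tree $T$ and write $G_v=\{a^x: x\in\OO\}$. The map $a^x\mapsto x$ extends uniquely to a family of embeddings $G_z\to K$, one for each cell $z$, compatible with inclusions. The image of $G_z$ is a non-zero fractional ideal $\Lambda_z$, the \emph{lattice} of $z$. There is a homomorphism $\mu\colon G\to K^*$ such that, for $g\in G$ and $x\in\OO$,
\begin{gather}
\Lambda_{gz}=\mu(g)^{-1}\Lambda_z,\label{e:lat}\\
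a^x\text{ fixes }gv\iff x\in\Lambda_\eps\text{ for every edge }\eps\text{ of }[v,gv],\label{e:fix}\\
a^xg=g\,a^{\mu(g)x}\quad\text{whenever }a^x\text{ fixes }gv.\label{e:pass}
\end{gather}
The values of $\mu$ are the \emph{moduli} of $G$. They are the products, along closed walks in the graph of groups, of the ratios of the two labels of each edge. A modulus is \emph{mixed} if neither it nor its inverse lies in $\OO$.

\begin{lem}\label{l:kappa}
A GBS group has no mixed modulus if and only if the group of absolute values of its moduli is generated by an integer $\kappa\geq1$.
\end{lem}

\begin{proof}
If there is no mixed modulus, this subgroup of $\mathbb Q_{>0}$ misses the interval $(1,2)$. Hence it is cyclic, and its generator $\kappa\geq1$ is an integer. The converse is clear.
\end{proof}

Now let $G$ be as in Theorem~\ref{t:main}. In each vertex group $F$, consider the maximal cyclic subgroups containing the image of an incident non-trivial edge group, and choose representatives $C_1,\dots,C_s$ of their conjugacy classes. After conjugating the edge maps, each such image lies in one $C_j$. Join $F$ to a new vertex with group $C_j$ by an edge with group $C_j$, and move the corresponding edge ends to this vertex. This does not change $G$.

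The new vertices, together with the old edges having non-trivial group, form a graph of infinite cyclic groups. The fundamental groups of its components are the \emph{blocks} of $G$. Collapse each component to a vertex, and subdivide each edge having trivial group by a vertex with trivial group, which we also count as a block. We obtain a bipartite splitting of $G$, with \emph{free vertices} and \emph{block vertices}. At each free vertex, the non-trivial incident edge groups are maximal cyclic and pairwise non-conjugate. This is a concrete form of the tree of cylinders of Guirardel and Levitt \cite{GL}.

\subsection{Foldings and pullbacks}\label{ss:pull}

In this subsection $G$ is the fundamental group of any finite graph of groups with at least one edge, whose edge groups are cyclic and whose vertex groups have effective intersections. Normal forms allow us to compute in $G$ and in its tree $T$. The next lemma is a version of the folding algorithm of \cite{KWM}. We include a proof of the form we need.

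\begin{lem}\label{l:fold}
Given a finitely generated $H\leqslant G$ and cells $z,z'$ of $T$, one can decide whether $hz=z'$ for some $h\in H$, find such an $h$ if it exists, and compute a finite generating set for $H_z$.
\end{lem}

\begin{proof}
Let $Y$ be a finite subtree containing $z$, $z'$, a vertex $v$, and $sv$ for each generator $s$ of $H$. Consider the groupoid whose objects are the vertices of $Y$ and whose arrows $y\to y'$ are the elements of $H$ taking $y$ to $y'$. Let $\cR$ be the subgroupoid generated by the arrows $s\colon v\to sv$.

For oriented edges $\eps,\eps'$ of $Y$ with origins $y,y'$, let $\cR(\eps,\eps')$ be the set of arrows in $\cR(y,y')$ that take $\eps$ to $\eps'$. It is empty or a coset of a subgroup of $G_\eps$. While $\cR$ is finitely generated, it can be computed by intersecting cosets in $G_y$. Add its elements to $\cR$ as arrows between the terminal vertices of $\eps$ and $\eps'$; two new generators suffice. Repeat until no set $\cR(\eps,\eps')$ changes. This happens eventually, because cyclic groups satisfy the ascending chain condition. At that point $\cR(\eps,\eps')$ is unaffected by reversing both edges.

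Form a graph $\widetilde Y$ from $H\times Y$ by identifying $(gh,c)$ with $(g,c')$ whenever $c,c'$ are cells and $h\in\cR(c,c')$. It is connected, since $(gs,v)$ is identified with $(g,sv)$. The map $\widetilde Y\to T$, $(g,c)\mapsto gc$, is locally injective by the definition of $\cR(\eps,\eps')$. As $T$ is a tree, the map is injective. Hence $\cR(c,c')=\{h\in H: hc=c'\}$ for all cells $c,c'$ of $Y$, and the lemma follows.
\end{proof}

Suppose we are given finitely generated subgroups $H_1,\dots,H_k$ and elements $g_1,\dots,g_k$. Fix an edge $\eps_0$ of $T$. Choose finite subtrees $Y_i$ containing $\eps_0$, $g_i^{-1}\eps_0$, and $s\eps_0$ for each generator $s$ of $H_i$. Then $T_i=H_iY_i$ is a subtree. For a coset $\theta=gH_i$ put $T_\theta=gT_i$. For a tuple $\omega=(\theta_1,\dots,\theta_k)\in\prod_iG/H_i$ put $T_\omega=\bigcap_iT_{\theta_i}$.

\begin{defn}
The \emph{pullback} is the graph $\cP=G\backslash\{(z,\omega): z\text{ is a cell of }T_\omega\}$.
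\end{defn}

Compare \cite{Pull}. The components of $\cP$ correspond to the $G$-orbits of tuples $\omega$ with $T_\omega\neq\varnothing$, and the component of $\omega$ is $G_\omega\backslash T_\omega$. The trees of the tuples $\omega_0=(H_i)_i$ and $\omega_1=(g_iH_i)_i$ both contain $\eps_0$, and
\begin{equation}\label{e:pull}
G_{\omega_0}=\bigcap_iH_i,\qquad\quad \bigcap_ig_iH_i\neq\varnothing\iff\omega_1\in G\omega_0 .
\end{equation}

The cells of $\cP$ lying over the orbit of a cell $z$ are the $G_z$-orbits on $\prod_i\Omega_i(z)$, where $\Omega_i(z)=\{\theta\in G/H_i: z\in T_\theta\}$.

\begin{lem}\label{l:local}
The group $G_z$ has finitely many orbits on $\Omega_i(z)$, and representatives can be computed. Membership in $\Omega_i(z)$ is decidable. For $\theta,\theta'\in\Omega_i(z)$, the set $\{c\in G_z:c\theta=\theta'\}$ is empty or a coset of a finitely generated subgroup, and it can be computed.
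\end{lem}

\begin{proof}
The assignment $gH_i\mapsto H_ig^{-1}z$ identifies these orbits with the $H_i$-orbits of cells in $T_i\cap Gz$, each of which meets $Y_i$. If $\theta=gH_i$ and $\theta'=g'H_i$, the set in question is
$g'\{h\in H_i: hg^{-1}z=g'^{-1}z\}g^{-1}$. Now apply Lemma~\ref{l:fold}.
\end{proof}

\section{Affine automata}\label{s:automata}

\begin{defn}
An \emph{affine automaton} $\cA$ over $\OO$ with $r$ \emph{registers} is a finite graph in which every arc $e$ has a \emph{weight} $m_e\in\OO\setminus\{0\}$ and a \emph{label} $\vc_e\in\OO^r$. Its vertices are called \emph{states}, and its arcs come in pairs of distinct, mutually inverse arcs $e,\bar e$. The \emph{slope} of $e$ is $\lambda_e=m_{\bar e}/m_e$.

The \emph{configuration graph} $\cC$ of $\cA$ has as vertices the pairs $(\pp,\vx)$, with $\pp$ a state and $\vx\in\OO^r$. For each arc $e\colon\pp\to\qq$ and each $\vy\in\OO^r$, it has an arc
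\[
(e,\vy)\colon\ (\pp,\ m_e\vy+\vc_e)\longrightarrow(\qq,\ m_{\bar e}\vy+\vc_{\bar e}),
\]
whose inverse is $(\bar e,\vy)$.
\end{defn}

Thus $e$ can be crossed when $\vx\equiv\vc_e\pmod{m_e}$, and crossing it replaces $\vx$ by $\lambda_e(\vx-\vc_e)+\vc_{\bar e}$. All registers are multiplied by the same slope. The graph $\cC$ is locally finite, and $\cC\to\cA$ is locally injective.

To \emph{refine} a pair $e,\bar e$ by a non-zero $d\in\OO$ is to replace it with one pair for each residue of $\vy$ modulo $d$. This multiplies both weights by $d$ and leaves $\cC$ unchanged.

\subsection{From subgroups to automata}

All cell stabilizers of a GBS group are commensurable. So a subgroup either acts freely on $T$ or meets every cell stabilizer in a subgroup of finite index.

\begin{prop}\label{p:auto}
Let $G$ be a GBS group, and suppose that exactly $s$ of the subgroups $H_1,\dots,H_k$ act freely on $T$. If $s=0$, then $\cP$ is finite and computable. Otherwise, $\cP$ is the configuration graph of a computable affine automaton with $s-1$ registers, in which the product of the slopes along any closed walk is a modulus of $G$.
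\end{prop}

\begin{proof}
Say that $H_1,\dots,H_s$ act freely. By Lemma~\ref{l:local}, $\Omega_i(z)$ is a finite union of free $G_z$-orbits for $i\leq s$, and is finite for $i>s$. This settles the case $s=0$.

Let $s\geq1$. For one cell $z$ in each $G$-orbit, fix a generator $b$ of $G_z$ and representatives of the $G_z$-orbits on $\Omega_i(z)$, $i\leq s$. Each cell of $\cP$ over $z$ is represented by a unique tuple
\[
(\theta_1,\ b^{y_2}\theta_2,\ \dots,\ b^{y_s}\theta_s,\ \theta_{s+1},\ \dots,\ \theta_k)
\]
in which $\theta_1,\dots,\theta_s$ are representatives. Take the finitely many possible tuples $(\theta_1,\dots,\theta_k)$ as states when $z$ is a vertex, and as pairs of arcs when $z$ is an edge.

Let $z$ be an edge. Translate one of its endpoints to the chosen vertex $w$ in its orbit. Then $b$ becomes $b_w^m$, where $b_w$ is the generator of $G_w$ and $m$ is the label at that end. For $i\leq s$, the coset $\theta_i$ becomes $b_w^{c_i}\theta_i'$, with $\theta_i'$ a representative at $w$. Multiplying the tuple by $b_w^{-c_1}$ puts it in normal form. The resulting state does not depend on $\vy$, and the resulting vector is $m\vy+(c_i-c_1)_{2\leq i\leq s}$.

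So $\cP$ is the configuration graph of an automaton that maps to the graph of groups, with weights equal to the corresponding labels. All these data are computable by Lemma~\ref{l:local}.
\end{proof}

\subsection{From automata to subgroups}

Let $G$ be a GBS group over $\OO$. We call an affine automaton \emph{admissible} for $G$ if its slopes are moduli, and every prime dividing a weight occurs in the factorization of some modulus. In this subsection we assume, as we may, that $T$ is minimal.

\begin{thm}\label{t:real}
Suppose that $G$ has a mixed modulus. Given an admissible automaton $\cA$ with $r\geq1$ registers and a state $\pp_0$, one can compute finitely generated free subgroups $H_0,\dots,H_r\leqslant G$ such that, for every $\vx=(x_1,\dots,x_r)\in\OO^r$,
\[
H_0\cap a^{x_1}H_1a^{-x_1}\cap\dots\cap a^{x_r}H_ra^{-x_r}\ \cong\ \pi_1\bigl(\cC,(\pp_0,\vx)\bigr).
\]
\end{thm}

To prove this we spell each arc by an element of $G$. Different arcs must remain distinguishable whatever the registers contain, and each spelling must impose exactly the right congruence.

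\begin{lem}\label{l:markers}
After refining $\cA$, one can compute an integer $C\geq0$ and elements $g_e\in G$, with $g_{\bar e}=g_e^{-1}$ and $\mu(g_e)=\lambda_e$, such that the segments $I_e=[v,g_ev]$ have the following properties:
\begin{enumerate}[\rm(i)]
\item $I_e$ has length greater than $2C$;
\item if $e\neq e'$ and $b\in G_v$, then $I_e\cap bI_{e'}$ has length at most $C$;
\item the pointwise stabilizer of $I_e$ is $\{a^x:x\in m_e\OO\}$, and so is that of $I_e$ with its last $C$ edges removed.
\end{enumerate}
\end{lem}

\begin{proof}
Since $T$ is locally finite, these conditions can be checked for any proposed refinement and data. So it suffices to prove existence.

\emph{Step 1: the kernel $N=\ker\mu$.} If $T$ were a point or a line, all moduli would be units. If $G$ fixed an end, a hyperbolic element $g$ translating towards it would satisfy $\Lambda_w\subseteq\Lambda_{gw}$ for $w$ on its axis, so that $\mu(g)\in\OO$. Since elliptic elements have modulus $1$, there would again be no mixed modulus.

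Hence the action is irreducible, and $G$ contains a free group of rank two acting freely on $T$; see \cite{CM}. Inside its commutator subgroup we find a free group $\Phi=\langle\tau_1,\tau_2\rangle\leqslant N$ of rank two. Every $\Phi$-orbit of ends of $T$ is infinite. The minimal subtree of $N$ is $G$-invariant, so it equals $T$. Thus every edge lies on the axis of an element of $N$.

It follows that for any finite set of edges, some hyperbolic element of $N$ has an axis containing an $N$-translate of each of them. Indeed, take for each edge an element of $N$ whose axis contains it. Conjugate these elements in $N$ so that no two axes share an end, and multiply together high powers of them.

\emph{Step 2: a periodic line.} Let $d$ be the product of the weights. By admissibility and \eqref{e:lat}, there is a finite set $E\subset G$ with $\OO\cap\bigcap_{g\in E}\Lambda_{gv}\subseteq d\OO$. Choose a hyperbolic $\sigma\in N$ whose axis $A$ contains an $N$-translate of every edge of $[v,gv]$, for each $g\in E\cup\{\tau_1,\tau_2\}$. After conjugating $\sigma$ in $N$, we have $v\in A$. Let $\sigma^+$ and $\sigma^-$ be its attracting and repelling ends.

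By \eqref{e:lat}, the lattices of the edges of $A$ repeat periodically. Their intersection $D$ is a non-zero ideal contained in $d\OO$. Moreover, $D$ is contained in the lattice of every edge of the subtree
\[
S=\Phi\cdot\bigl(A\cup[v,\tau_1v]\cup[v,\tau_2v]\bigr).
\]
By \eqref{e:fix}, a finite index subgroup of $G_v$ fixes $S$ pointwise. Hence every end of $S$ has finite $G_v$-orbit.

\emph{Step 3: the elements $g_e$.} Declare one arc of each pair positive. For positive $e$, choose $t_e\in G$ with $\mu(t_e)=\lambda_e$ and $t_e\sigma^+\neq\sigma^-$. The second condition can be arranged by multiplying on the right by an element of $\Phi$. Let $L_e$ be the line from $\sigma^-$ to $t_e\sigma^+$. It consists of a ray of $A$, a finite segment, and a ray of $t_eA$. So the intersection $D_e$ of the lattices of its edges is a non-zero ideal, and
\[
D_e\subseteq D\cap\lambda_e^{-1}D,\qquad D_e\subseteq m_e\OO .
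\]
Refine $e$ so that $m_e\OO=D_e$. The new arcs inherit $t_e$, $L_e$ and $D_e$.

For every arc $e$ of the refined automaton choose $u_e\in\Phi$. Put $\xi_e=u_e\sigma^+$ if $e$ is positive, and $\xi_e=u_e\sigma^-$ otherwise. These ends have finite $G_v$-orbits and range over infinite sets, so we can choose them in pairwise distinct $G_v$-orbits. There is then a bound $C$ for the length of $[v,\xi_e)\cap b[v,\xi_{e'})$, over all $e\neq e'$ and $b\in G_v$. For positive $e$ and a large integer $n$, define
\[
g_e=u_e\,\sigma^n\,t_e\,\sigma^n\,u_{\bar e}^{-1},\qquad g_{\bar e}=g_e^{-1}.
\]

The segment $I_e$ is the translate by $u_e\sigma^n\in N$ of $[\sigma^{-n}u_e^{-1}v,\ t_e\sigma^nu_{\bar e}^{-1}v]$. For large $n$ the latter has three parts: a piece of bounded length inside $\sigma^{-n}S$, a segment of $L_e$, and a piece of bounded length inside $t_e\sigma^nS$. The middle parts exhaust $L_e$ as $n\to\infty$. Consequently $g_ev\to\xi_e$ and $g_{\bar e}v\to\xi_{\bar e}$, which gives (i) and (ii) for large $n$.

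The edge lattices on the first part contain $D$, and those on the last part contain $\lambda_e^{-1}D$. So for large $n$ the intersection of the edge lattices along $I_e$ is $D_e$, even after deleting $C$ edges at each end. Along $I_{\bar e}=g_e^{-1}I_e$ the corresponding intersection is $\lambda_eD_e=m_{\bar e}\OO$. Now (iii) follows from \eqref{e:fix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Apply Lemma~\ref{l:markers}. Write $\vc_e=(c_{e,1},\dots,c_{e,r})$, put $c_{e,0}=0$, and define
\[
\varphi_i(e)=a^{-c_{e,i}}\,g_e\,a^{c_{\bar e,i}}\qquad(0\leq i\leq r).
\]
Extend $\varphi_i$ multiplicatively to walks, and let $H_i=\varphi_i(\pi_1(\cA,\pp_0))$. By (iii) and \eqref{e:pass}, if $x\equiv c_{e,i}\pmod{m_e}$ then
\begin{equation}\label{e:step}
a^x\varphi_i(e)=\varphi_0(e)\,a^{x'},\qquad\text{where }x'=\lambda_e(x-c_{e,i})+c_{\bar e,i}.
\end{equation}
In this situation we say that register $i$ \emph{follows} $e$ from $x$ to $x'$, and we extend this terminology to walks.

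Let $\gamma$ be a non-trivial reduced walk with first arc $e$. The vertex $v$ is joined to $\varphi_i(\gamma)v$ by a concatenation of translates of the segments of the arcs of $\gamma$. By (ii), consecutive translates overlap in at most $C$ edges. By (i), none of them cancels entirely. Hence $\varphi_i(\gamma)v\neq v$, and $[v,\varphi_i(\gamma)v]$ begins with $a^{-c_{e,i}}I_e$ minus its last $C$ edges. In particular, $\varphi_i$ is injective on $\pi_1(\cA,\pp_0)$, and $H_i$ is free.

We claim that if $\gamma,\gamma'$ are reduced walks from the same state and
\[
a^x\varphi_i(\gamma')=\varphi_0(\gamma)\,a^{x''},
\]
then $\gamma=\gamma'$ and register $i$ follows $\gamma$ from $x$ to $x''$. If either walk is trivial, then both sides fix $v$, so both walks are trivial and $x=x''$. Otherwise let $e,e'$ be their first arcs, and let $b=a^{x-c_{e',i}}$. The geodesic $[v,\varphi_0(\gamma)v]$ begins with all but the last $C$ edges of $I_e$, and also with all but the last $C$ edges of $bI_{e'}$. By (i) and (ii), $e=e'$. Then $b$ fixes $I_e$ minus its last $C$ edges, so $x\equiv c_{e,i}\pmod{m_e}$ by (iii). Use \eqref{e:step} to cancel $\varphi_0(e)$. The claim follows by induction.

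By the claim and \eqref{e:step}, a reduced closed walk $\gamma$ at $\pp_0$ satisfies $\varphi_0(\gamma)\in a^{x_i}H_ia^{-x_i}$ if and only if register $i$ follows $\gamma$ from $x_i$ to $x_i$. This holds for every $i$ precisely when $\gamma$ lifts to a closed walk at $(\pp_0,\vx)$. Such walks form a subgroup isomorphic to $\pi_1(\cC,(\pp_0,\vx))$.
\end{proof}

\section{Intersection of subgroups: the solvable case}\label{s:solvable}

We first analyze configuration graphs, then deduce the result for a single block, and finally assemble the blocks.

\subsection{Automata with integral slopes}

\begin{thm}\label{t:alg}
Let $\kappa\geq1$ be an integer. Let $\cA$ be an affine automaton over $\ZZ$ in which the product of the slopes along every closed walk lies in $\pm\kappa^{\ZZ}$. One can decide whether two given configurations lie in the same component of $\cC$, and compute the rank, finite or infinite, of the component of a given configuration.
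\end{thm}

Call $\cA$ \emph{normalized} if in each pair of arcs one, called positive, acts on all of $\ZZ^r$ either as $\vx\mapsto\vx+\vc$ or as $\vx\mapsto\kappa\vx+\vc$. We call these arcs \emph{flat} and \emph{rising}, respectively. When $\kappa=1$, all positive arcs count as flat.

\begin{lem}
It suffices to prove Theorem~\ref{t:alg} for normalized automata.
\end{lem}

\begin{proof}
Using a spanning forest, choose positive integers $\rho_\pp$ with $\rho_\qq\lambda_e/\rho_\pp\in\pm\kappa^\ZZ$ for every arc $e\colon\pp\to\qq$. Multiply $m_e$ and $\vc_e$ by $\rho_\pp$. This only adds isolated vertices to $\cC$. Now each pair contains an arc of slope $\pm\kappa^j$ with $j\geq0$, which we declare positive.

Let $d>0$ be a common multiple of the weights. For $\vx_0\in\{0,\dots,d-1\}^r$, rename the configuration $(\pp,d\vx+\vx_0)$ as $((\pp,\vx_0),\vx)$. A positive arc is defined on a union of residue classes modulo $d$. Having integer slope, it maps each of them into a single class. So with the new states every positive arc is an everywhere defined map $\vx\mapsto\eta\kappa^j\vx+\vc$, with $\eta=\pm1$.

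To remove the signs, take states $(\pp,\zeta)$ with $\zeta=\pm1$. Lift such an arc $\pp\to\qq$ to the arcs $(\pp,\zeta)\to(\qq,\eta\zeta)$ acting as $\vx\mapsto\kappa^j\vx+\eta\zeta\vc$. The map $((\pp,\zeta),\vx)\mapsto(\pp,\zeta\vx)$ is a double covering of configuration graphs. Two configurations are connected if and only if some of their lifts are. If the two lifts of a configuration are not connected, the rank $R$ of its component equals the rank $R'$ upstairs. Otherwise $R'-1=2(R-1)$.

Finally, subdivide each arc with $j\geq2$ into $j$ rising arcs. This subdivides edges of $\cC$ and attaches finite trees.
\end{proof}

From now on $\cA$ is normalized. The \emph{height} of a walk in $\cC$ is the number of rising edges it crosses forwards minus the number it crosses backwards.

For $n\geq0$, let $\cE_n$ be the graph with vertices $(\pp,\vx,h)$, where $0\leq h\leq n$ is the \emph{level}. It has a copy of each flat edge at every level, and a copy of each rising edge from level $h$ to level $h+1$ for every $h<n$. Forgetting the level gives a locally injective map $\cE_n\to\cC$. The group $\ZZ^r$ acts freely on $\cE_n$, with finite quotient, by
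\[
\vz\cdot(\pp,\vx,h)=(\pp,\ \vx+\kappa^h\vz,\ h).
\]
So each component of $\cE_n$ is the covering of a finite graph $Y$ associated with a computable homomorphism $\pi_1(Y)\to\ZZ^r$. This is the situation of \cite{DV22}. In particular, we can decide whether two vertices of $\cE_n$ are connected. We can also decide whether a component is a tree: this happens exactly when $\pi_1(Y)$ is trivial, or is cyclic with non-zero image.

For configurations $u,w$, write $u\sim_nw$ if their copies at level $0$ are connected in $\cE_n$. This equivalence relation is invariant under translations. Hence $(\pp,\vx)\sim_n(\qq,\vy)$ if and only if $\vy-\vx\in S_n(\pp,\qq)$, where $S_n(\pp,\qq)$ is empty or a coset of a subgroup of $\ZZ^r$. These sets are computable and increase with $n$. By the ascending chain condition, we can find $n$ such that $\sim_n$ and $\sim_{n+1}$ coincide.

Fix such an $n$. Write $\sim$ for this relation, $[u]$ for the class of $u$, and $\cE$ for $\cE_{n+1}$. A closed walk in $\cC$ is \emph{shallow} if it is the image of a closed walk in $\cE$.

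\begin{lem}\label{l:shallow}
Every closed walk of height $0$ is homotopic to a product of conjugates of shallow closed walks.
\end{lem}

\begin{proof}
After a cyclic permutation, the walk lifts to a closed walk in some $\cE_M$, based at level $0$. Suppose $M>n+1$. Each excursion above level $M-n-1$ is, after shifting levels, a walk in $\cE_{n+1}$ between two vertices of level $0$. These vertices are also joined by a walk in $\cE_n$. Replacing the excursion by that walk changes the closed walk by a conjugate of a shallow one. After doing so for every excursion, the result lifts to $\cE_{M-1}$. We conclude by induction.
\end{proof}

\begin{lem}\label{l:parent}
Connectivity in $\cC$ is decidable. Given a configuration $u$, with component $\cC_u$, one can compute:
\begin{enumerate}[\rm(i)]
\item a closed walk $\gamma_0$ at $u$ whose height generates the group of heights of closed walks at $u$;
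\item a configuration $u_*\in\cC_u$ from which every vertex of $\cC_u$ is reached by repeatedly passing to a $\sim$-equivalent configuration or crossing a rising edge forwards.
\end{enumerate}
\end{lem}

\begin{proof}
If $w_1\to w_1'$ and $w_2\to w_2'$ are rising edges with $w_1'\sim_nw_2'$, then $w_1\sim_{n+1}w_2$. So the rule $P[w_1']=[w_1]$ defines a partial map $P$ on classes. A flat edge stays within a class, and a rising edge goes from the class $P[w]$ to the class $[w]$. By induction on length, there is a walk of height $h$ from $u$ to $w$ only if
\begin{equation}\label{e:anc}
P^i[u]=P^j[w]\quad\text{for some }i,j\geq0\text{ with }j-i=h.
\end{equation}
The converse holds because equivalent configurations are joined by walks of height $0$.

If $\kappa=1$, then $P$ is nowhere defined. Suppose $\kappa\geq2$. For each state $\qq$ and each $\vx_0\in\{0,\dots,\kappa-1\}^r$, decide by linear algebra whether $P[(\qq,\vx_0)]$ is defined. If it is, choose a representative $(\pp,\vy_0)$. By translation invariance, $P[(\qq,\vx_0+\kappa\vz)]$ is defined in exactly the same cases, and is then represented by $(\pp,\vy_0+\vz)$. This rule takes a vector of norm $t$ to one of norm at most $t/\kappa$ plus a constant, so its orbits are bounded.

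Therefore the sequence $[u],P[u],P^2[u],\dots$ either stops or is eventually periodic, and we can compute it. By \eqref{e:anc}, this decides connectivity. It also shows that the heights of the closed walks at $u$ form the group $\ell\ZZ$, where $\ell$ is the least period, or $0$ if the sequence stops. We find $\gamma_0$ by search. For $u_*$, take a representative of the last class of the sequence or of a periodic class. Every $w\in\cC_u$ satisfies $P^j[w]=[u_*]$ for some $j$, which gives (ii).
\end{proof}

Let $B$ be the set of images in $\cC$ of the vertices of those components of $\cE$ that are not trees. The \emph{type} of $(\pp,\vx)$ is the pair $(\pp,\ \vx\bmod\kappa^{n+1})$. Membership in $B$ depends only on the type, and is decidable.

\begin{lem}\label{l:crit}
The graph $\cC_u$ has finite rank if and only if $B\cap\cC_u$ is finite. In that case, its rank is that of any finite connected subgraph $Z$ containing $\gamma_0$ and the subgraph induced on $B\cap\cC_u$.
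\end{lem}

\begin{proof}
By cocompactness, every vertex in a non-tree component of $\cE$ is within bounded distance of an embedded cycle. Since $\cE\to\cC$ is locally injective, every vertex of $B$ is within bounded distance of a non-trivial cyclically reduced closed walk. If $\cC_u$ has finite rank, all such walks in $\cC_u$ lie in one finite subgraph. Then $B\cap\cC_u$ is finite, by local finiteness.

Conversely, suppose that $B\cap\cC_u$ is finite, and let $Z$ be as stated. Every shallow closed walk in $\cC_u$ is null-homotopic or lies in $Z$. By Lemmas~\ref{l:shallow} and~\ref{l:parent}(i), $\pi_1(Z,u)$ normally generates $\pi_1(\cC_u,u)$. Being a free factor, it is the whole group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
It remains to decide whether $B\cap\cC_u$ is finite, and to list it if so.

The relation $\sim$ is generated by finitely many maps $(\pp,\vx)\mapsto(\qq,\vx+\vc)$ and their inverses. Call these maps, together with the rising arcs, \emph{moves}. Moves are injective and induce maps on types. By Lemma~\ref{l:parent}(ii), the vertices of $\cC_u$ are exactly the configurations obtained from $u_*$ by moves.

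Call a type \emph{useful} if some sequence of moves takes it to the type of an element of $B$. This is decidable. Let $W$ be the set of vertices of $\cC_u$ of useful type. Then $B\cap\cC_u\subseteq W$, and the elements of $W$ of any one type inject into $B\cap\cC_u$. So it is enough to decide whether $W$ is finite and, if so, to list it. Note that a sequence of moves from $u_*$ to an element of $W$ stays in $W$.

Suppose that $W$ is finite, and consider a sequence of moves between two elements of $W$ of the same type. It permutes the elements of $W$ of that type, by a map $\vx\mapsto\kappa^j\vx+\vc$. Every periodic point of such a map is fixed, so the two elements coincide. Hence every element of $W$ is reached from $u_*$ without repeating a type, and so in fewer than $M$ moves, where $M$ is the number of types.

In general, compute the finite set $W'$ of elements of $W$ reached from $u_*$ in fewer than $M$ moves. If some move leads from $W'$ to a configuration of useful type outside $W'$, then $W$ is infinite by the previous paragraph. Otherwise $W=W'$.
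\end{proof}

\begin{cor}\label{c:gbs}
A GBS group with no mixed modulus has effective intersections.
\end{cor}

\begin{proof}
We may assume that $T$ has an edge. Let $I=\bigcap_iH_i$, and apply Proposition~\ref{p:auto}. If $s=0$, then $\cP$ is finite. So \eqref{e:pull} solves the coset problem, and Lemma~\ref{l:local} computes the finite graph of cyclic groups $I\backslash T_{\omega_0}$, together with generators for $I$.

If $s\geq1$, then Theorem~\ref{t:alg} applies to $\cP$, by Lemma~\ref{l:kappa}. It solves the coset problem. Since $I$ acts freely, $T_{\omega_0}$ is the universal cover of its component of $\cP$, with deck group $I$. So the theorem also computes the rank of $I$. If the rank is finite, enlarge a ball in this component until it attains that rank. Lifting a basis of closed walks to $T_{\omega_0}$ then gives a basis of $I$.
\end{proof}

\subsection{Assembling the blocks}

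Let $G$ be as in Theorem~\ref{t:main}, and suppose that no block has a mixed modulus. We may assume that its bipartite splitting has an edge, since otherwise $G$ is free. By Corollary~\ref{c:gbs}, Subsection~\ref{ss:pull} applies to this splitting.

The pullback is usually infinite, but all except finitely many of its edges can be discarded. Call a pair $(\eps,\omega)$ a \emph{junction} if $\eps$ is an edge of $T_\omega$ whose free endpoint is not a leaf of $T_\omega$.

\begin{lem}\label{l:junction}
One can compute finitely many pairs $(\eps,\omega)$, with $\eps$ an edge of $T_\omega$, whose $G$-orbits contain all junctions.
\end{lem}

\begin{proof}
It suffices to treat one edge $\eps$ from each orbit. Let $u$ be its free endpoint, let $F=G_u$, and let $X$ be a Cayley tree of $F$.

To each edge $\eta$ of $T$ at $u$ assign, $F$-equivariantly, a subtree $A_\eta\subseteq X$: the axis of $G_\eta$ if this group is non-trivial, and a single vertex otherwise. The non-trivial incident edge groups are maximal cyclic and pairwise non-conjugate, so distinct edges never have the same axis. Two distinct axes overlap in a segment no longer than the sum of the translation lengths of their generators. So there is a computable bound $\delta$ on the diameter of the projection of $A_\eta$ to $A_\eps$, valid for all $\eta\neq\eps$.

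For $\theta\in\Omega_i(u)$, the group $F_\theta$ is finitely generated and has finitely many orbits of edges of $T_\theta$ at $u$. Generators and orbit representatives are computable by Lemma~\ref{l:fold}. For one $\theta$ in each $F$-orbit, choose a finite subtree $Y_\theta\subset X$ so large that $X_\theta=F_\theta Y_\theta$ is connected and meets $A_\eta$ for every edge $\eta$ of $T_\theta$ at $u$. Put $X_{f\theta}=fX_\theta$ for $f\in F$. Identifying the vertices of $X$ with $F$, a vertex $x$ lies in $X_{f\theta}$ only if $f\theta=xy^{-1}\theta$ for some vertex $y$ of $Y_\theta$. So the cosets whose subtree contains a given vertex form a computable finite set.

Now let $(\eps,\omega)$ be a junction, with $\omega=(\theta_1,\dots,\theta_k)$. Let $\eta\neq\eps$ be an edge of $T_\omega$ at $u$. Each $X_{\theta_i}$ meets both $A_\eta$ and $A_\eps$, so it meets the projection of $A_\eta$ to $A_\eps$. This projection has diameter at most $\delta$, and $G_\eps$ acts cocompactly on $A_\eps$. After translating $\omega$ by an element of $G_\eps$, all the $X_{\theta_i}$ therefore meet a fixed, computable, finite segment of $A_\eps$. This leaves a computable finite list of tuples. We retain those for which $\eps$ lies in $T_\omega$.
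\end{proof}

\begin{thm}\label{t:pos}
If no block of $G$ has a mixed modulus, then $G$ has effective intersections.
\end{thm}

\begin{proof}
Add $(\eps_0,\omega_0)$ and $(\eps_0,\omega_1)$ to the list of Lemma~\ref{l:junction}. Let $\cP'$ be the finite subgraph of $\cP$ formed by the corresponding edges and their endpoints.

To compute $\cP'$, we must decide when two pairs $(z,\omega)$ and $(z,\omega')$ lie in the same $G_z$-orbit. By Lemma~\ref{l:local}, this is an instance of $\MCIP(G_z)$, and $G_z$ is free, cyclic or a conjugate of a block. So $\cP'$ is computable, together with elements of $G$ realizing its identifications.

Let $T'_\omega$ be the preimage of $\cP'$ in $T_\omega$. An edge separating two other edges of $T_\omega$ gives a junction, so $T'_\omega$ is connected whenever it is non-empty. By \eqref{e:pull}, the given cosets intersect if and only if the two added edges lie in the same component of $\cP'$. This solves $\MCIP(G)$.

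Moreover, $I=\bigcap_iH_i$ acts on $T'_{\omega_0}$ with cyclic edge stabilizers, and the quotient is a component of $\cP'$. Hence $I$ is finitely generated if and only if its finitely many vertex groups are. Each of these has the form $\bigcap_i(H_i\cap G_z)$, and generators for the groups $H_i\cap G_z$ are computable by Lemma~\ref{l:fold}. We apply $\MSIP(G_z)$. If every answer is positive, the generators obtained, together with the elements realizing the identifications, generate $I$.
\end{proof}

\section{Intersection of subgroups: the unsolvable case}\label{s:unsolvable}

By Theorem~\ref{t:real}, it suffices to build admissible automata that compute. A \emph{program} has finitely many states, $r$ registers, and a fixed non-zero $d\in\OO$. The state and the residue of $\vx$ modulo $d$ select at most one instruction. An instruction specifies a new state and a map $\vx\mapsto\lambda\vx+\vc$, with $\lambda\in K^*$ and $\vc\in K^r$, that takes this residue class into $\OO^r$. If there is no instruction, the run stops.

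A program is an affine automaton, with one pair of arcs, of weights $d$ and $\lambda d$, for each instruction.

\begin{lem}\label{l:prog}
Two configurations of a program lie in the same component if and only if their runs meet. The component of a configuration is a tree if and only if its run is not eventually periodic.
\end{lem}

\begin{proof}
At most one instruction leaves each configuration. So a reduced walk consists of forward steps followed by backward steps, and every embedded cycle is directed.
\end{proof}

A \emph{two-counter machine} has finitely many states and two counters $\alpha,\beta\geq0$. At each step, depending on the state and on which counters vanish, it changes state and adds some $(\delta_1,\delta_2)\in\{-1,0,1\}^2$ to the counters, keeping them non-negative. It has one halting state. We use two forms of Minsky's theorem \cite{Min}:
\begin{enumerate}[(M1)]
\item There is a fixed machine for which halting from the counters $(j,0)$ is undecidable, given $j$.
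\item It is undecidable whether a given machine halts from $(0,0)$, even if its run is promised not to repeat a configuration. (Add a clock before reducing to two counters.)
\end{enumerate}

\subsection{Three subgroups}

Multiplication by $n/m$ trades a factor $m$ for a factor $n$, so it cannot change two counters independently. We use it only to compare the contents of two registers. The next configuration of the machine is then found by exhaustive search in the spare register.

\begin{thm}\label{t:three}
Let $G$ be a GBS group with a mixed modulus. There are finitely generated free subgroups $H_0,H_1,H_2\leqslant G$ and a computable sequence of integers $x_j$ such that
\[
a^{-x_j}H_0a^{x_j}\cap H_1\cap H_2
\]
is always either trivial or free of infinite rank, and no algorithm decides which, given $j$.
\end{thm}

\begin{proof}
Squaring a mixed modulus gives a modulus $n/m$ with $m,n\geq2$ coprime. For $x\neq0$, let $\nu_m(x)$ be the largest $i$ such that $m^i\mid x$, and define $\nu_n$ likewise. We say that $x$ \emph{encodes} $(\alpha,\beta)$ if
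\[
\nu_m(x)=\alpha+1\qquad\text{and}\qquad\nu_n(x-1)=\beta+1 .
\]
An integer encodes some pair exactly when it is $0$ modulo $m$ and $1$ modulo $n$. In that case $x$ is prime to $n$, and $x-1$ is prime to $m$. By the Chinese remainder theorem, every pair is encoded by arbitrarily large integers.

We describe a program with two registers $x,y$ and with $d=(mn)^3$.

\emph{Comparison.} Suppose that both registers encode pairs, and let $\delta\in\{-1,0,1\}$. The following subroutine decides whether $\nu_m(y)=\nu_m(x)+\delta$.
\begin{enumerate}[(1)]
\item While $m^2$ divides both registers, multiply both by $n/m$. Each pass lowers both values of $\nu_m$ by one.
\item Now the smaller of these two values is $1$. Read from the residues modulo $m^3$ whether their difference is $\delta$, and store the answer in the state.
\item While $n$ divides both registers, multiply both by $m/n$.
\end{enumerate}
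The original registers were prime to $n$, so step (3) exactly undoes step (1). The same subroutine, applied to $x-1$ and $y-1$ with $m$ and $n$ exchanged, decides whether $\nu_n(y-1)=\nu_n(x-1)+\delta$.

\emph{Simulation.} Let $U$ be the machine in (M1). The state of the program records a state of $U$ and which register is \emph{current}. The current register encodes the counters $(\alpha,\beta)$; say that it is $x$. Its residue modulo $(mn)^2$ shows which counters vanish, and so determines the next state of $U$ and the increments $(\delta_1,\delta_2)$.

The program now repeatedly adds $1$ to $y$ and tests whether $y$ encodes $(\alpha+\delta_1,\beta+\delta_2)$. The test first checks the residue of $y$ modulo $mn$. If that is correct, it runs the two comparisons. The search eventually succeeds, and then $y$ becomes current.

When $U$ halts, the program enters a state $\mathsf h$, where it stays forever, adding $1$ to both registers at each step.

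Let $\pp_0$ be the initial state, and let $x_j$ be the least positive integer encoding $(j,0)$. The run from $(\pp_0,(x_j,x_j))$ is not eventually periodic: outside the subroutines, which restore the registers, the sum $x+y$ increases without bound. By Lemma~\ref{l:prog}, its component is a tree. Runs never leave $\mathsf h$. So, by the same lemma, this tree contains no configuration in state $\mathsf h$ if $U$ does not halt from $(j,0)$, and infinitely many if it does.

Add to the automaton one more pair of arcs from $\mathsf h$ to itself, acting as the identity. This attaches a loop to every configuration in state $\mathsf h$. The component now has rank $0$ in the first case and infinite rank in the second. All slopes are $1$ or $(n/m)^{\pm1}$, and all weights divide a power of $mn$, so the automaton is admissible. Apply Theorem~\ref{t:real} with $\vx=(x_j,x_j)$, and conjugate by $a^{-x_j}$.
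\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:pos} is (e)$\Rightarrow$(a). Clearly (a) implies both (b) and (c). If neither of $m,n$ divides the other, then $\BS(m,n)$ has a mixed modulus. By Theorem~\ref{t:three}, each of (b) and (c) therefore implies (d).

Finally, suppose that a block has a mixed modulus $n/m$, in lowest terms. We use a result of Levitt \cite[Section~7]{Lev}: if $m\neq\pm n$ are coprime, and a GBS group contains elements $b\neq1$ and $t$ with $t^{-1}b^{qm}t=b^{qn}$ for some $q\geq1$, then it contains $\BS(m,n)$. Its hypothesis holds by \eqref{e:pass}. Hence (d)$\Rightarrow$(e).
\end{proof}

\subsection{Two subgroups}

With two independent moduli, one register suffices. We store the counters as exponents of primes, as in the work of Minsky \cite{Min} and Conway \cite{Con}. The moduli may involve further primes, which the run can exhaust. To allow for this, we start a run from every point of a line of initial values.

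\begin{prop}\label{p:two}
Let $G$ be a GBS group over $\OO$ with a mixed modulus. Suppose that there are primes $p_1,p_2$ and moduli $\lambda_1,\lambda_2$ such that $p_i$ has positive exponent in $\lambda_i$ and exponent $0$ in $\lambda_{3-i}$. Let $q$ be the product of the other primes occurring in $\lambda_1$ or $\lambda_2$, and suppose that $\ZZ\to\OO/q^l\OO$ is onto for every $l$. Then triviality and finite generation of the intersection of two finitely generated subgroups of $G$ are both undecidable.
\end{prop}

\begin{proof}
Given a machine $U$ as in (M2), consider the following program with one register and the same states. It regards the $i$-th counter as zero when $p_i$ does not divide the register. To add $(\delta_1,\delta_2)$ to the counters, it multiplies the register by $\lambda_1^{\delta_1}\lambda_2^{\delta_2}$. It stops if the product would not lie in $\OO$, and it also stops in the halting state $\mathsf h$.

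Let $\mathsf s$ be the initial state, and let $u\in R=1+p_1p_2\ZZ$. Until it stops, the run from $(\mathsf s,u)$ simulates $U$, with the register equal to $u\lambda_1^\alpha\lambda_2^\beta$. This number determines $\alpha$ and $\beta$ through the exponents of $p_1$ and $p_2$, and hence it determines $u$. So these runs are pairwise disjoint, and none is eventually periodic. By Lemma~\ref{l:prog}, their components are pairwise distinct trees.

If $U$ does not halt, none of these trees contains a configuration in state $\mathsf h$. If $U$ halts, the run from $(\mathsf s,u)$ reaches $\mathsf h$ whenever $u$ is divisible by a sufficiently high power of $q$. By the surjectivity hypothesis, infinitely many $u\in R$ have this property.

Add a new state $\pp_0$ and two arcs defined on $1+p_1p_2\OO$. One goes from $\pp_0$ to itself and adds $p_1p_2$. The other goes from $\pp_0$ to $\mathsf s$ and acts as the identity. Add also an identity loop at $\mathsf h$. The component of $(\pp_0,1)$ consists of a line with vertex set $R$, the trees above joined to it by one edge each, and a loop at each of their configurations in state $\mathsf h$. It has rank $0$ if $U$ does not halt, and infinite rank if it does. The automaton is admissible, so Theorem~\ref{t:real} computes two subgroups whose intersection is free of this rank.
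\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}(i)]
The block has a mixed modulus, by Lemma~\ref{l:kappa}. The absolute values of its moduli form a free abelian group of rank at least two. So there are primes $p_1,p_2$ whose exponents map this group onto a finite index subgroup of $\ZZ^2$. This provides $\lambda_1$ and $\lambda_2$. Proposition~\ref{p:two} applies, since its surjectivity hypothesis is automatic over $\ZZ$.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{A group quasi-isometric to $F_2\times\ZZ^2$}

Let $\OO=\ZZ[i]$, $p_1=2+i$ and $p_2=3+2i$. Let $G$ be the multiple HNN extension of $\{a^x:x\in\OO\}\cong\ZZ^2$ with stable letters $t_1,t_2$ and relations
\[
t_j^{-1}a^{\bar p_jx}\,t_j=a^{p_jx}\qquad(x\in\OO,\ j=1,2).
\]
This is a version with two stable letters of the groups of Leary and Minasyan \cite{LM}. Its tree $T$ is regular of degree $2\cdot5+2\cdot13=36$. Let $a^x$ act on $\mathbb C$ as the translation by $x$, and $t_j$ as the rotation $z\mapsto(\bar p_j/p_j)z$. The vertex stabilizers act as lattices of translations. Hence the diagonal action on $T\times\mathbb C$ is isometric, proper and cocompact. So $G$ is CAT(0) and quasi-isometric to $F_2\times\ZZ^2$.

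The moduli $\lambda_j=p_j/\bar p_j$ are mixed. Here $q=\bar p_1\bar p_2$, and $\OO/q^l\OO\cong\ZZ/65^l\ZZ$. So Proposition~\ref{p:two} applies, and this proves Theorem~\ref{t:two}(ii). Since $\SIP(F_2\times\ZZ^2)$ is solvable \cite{DV13,DV22}, we obtain the following.

\begin{cor}
Solvability of the subgroup intersection problem is not a quasi-isometry invariant, even among CAT(0) groups.\qed
\end{cor}

\subsection{The $3x+1$ map}

Let $G=\langle a,s,t\mid s^{-1}as=a^2,\ t^{-1}at=a^3\rangle$. The program with one state and the instructions $2y\mapsto y$ and $2y+1\mapsto3y+2$ is admissible. By Theorem~\ref{t:real} and Lemma~\ref{l:prog}, there are two finitely generated free subgroups $H_0,H_1\leqslant G$ such that $H_0\cap a^xH_1a^{-x}$ is trivial exactly when the $3x+1$ trajectory of $x$ is unbounded.

\subsection{Two subgroups of $\BS(2,3)$}

Consider the program that iterates $x\mapsto\lceil3x/2\rceil$ and stops when $x\equiv3\pmod4$. Add an identity loop defined on $3+4\ZZ$. This automaton is admissible for $\BS(2,3)$. We obtain two finitely generated subgroups such that, for $x\geq1$, the intersection $H_0\cap a^xH_1a^{-x}$ is non-trivial exactly when the orbit of $x$ meets $3+4\ZZ$. Whether every such orbit does so is a question arising from Mahler's problem on the powers of $3/2$ \cite{Mah}, and we know of no algorithm that decides it for a given $x$. A solution to $\SIP(\BS(2,3))$ would provide one. Our simulation needs two registers in this group, so we leave open whether $\SIP(\BS(2,3))$ is solvable.

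\end{document}
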